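\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Obstructions to sequentially $S_r$ and powers of cover ideals]
{Obstructions to the sequentially $S_r$ property and powers of cover ideals of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that in each dimension there are only finitely many
obstructions to the sequentially Cohen-Macaulay property, that is, complexes
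which lack the property although all their proper induced subcomplexes have it.
This solves the sequentially Cohen-Macaulay version of a problem of Wachs. In
dimension $d-1$ the largest obstruction has at least $3d-2$ and at most
$d\lceil\log_2 d\rceil+2$ vertices. For the sequentially $S_r$ property the
largest obstruction has $2d+O(r\log r)$ vertices, and exactly $2d+r-2$ when
$r\le 4$. We then show that the Alexander dual of every pure simplicial complex
occurs inside the powers of the cover ideal of some chordal graph. This
disproves the conjecture of Herzog, Hibi and Ohsugi that such powers are
componentwise linear: for a chordal graph on $12$ vertices, every power beyond
the first fails to be so. We prove the conjecture for a class which contains all
strongly chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Haghighi, Terai, Yassemi and Zaare-Nahandi \cite{HTYZ}
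introduced sequentially $S_r$ simplicial complexes, weakening Stanley's
sequentially Cohen-Macaulay property \cite{St}. They proved that a complex is
sequentially $S_r$ exactly when all its pure skeletons are $S_r$, and exactly
when the ideal of its Alexander dual is componentwise linear in the first $r$
steps \cite[Theorem 2.6 and Corollary 3.3]{HTYZ}. For graphs, these properties
are governed by cycles. Francisco and Van Tuyl \cite{FVT} showed that chordal
graphs are sequentially Cohen-Macaulay. All induced subgraphs of a graph are
sequentially $S_2$ if and only if it has no chordless even cycle, and for
$r\ge3$ they are all sequentially $S_r$ if and only if every chordless cycle has
length $3$ or $5$ (see \cite[Section 4]{HTYZ} and \cite{Wo09}). We study two
problems which grew out of such results: what replaces the cycles for arbitrary
complexes, and what remains true for powers of the dual ideal.

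A complex is an \emph{obstruction} to a property if it lacks the property while
all its proper induced subcomplexes have it. Wachs \cite{Wa} proved that
obstructions to shellability have $4$ vertices in dimension one and at most $7$
in dimension two. She asked whether there are finitely many in every dimension
and, if so, for bounds on their size. Hachimori and Kashiwabara \cite{HK}
classified those of dimension at most two. They also showed that in these
dimensions, and for flag complexes, the obstructions to shellability and to
sequential Cohen-Macaulayness are the same.

We solve Wachs's problem in all dimensions for the sequentially Cohen-Macaulay
property and for every sequentially $S_r$ property. For $2\le r\le d$, let
$N(d,r)$ be the supremum of the number of vertices of an obstruction to the
sequentially $S_r$ property of dimension at most $d-1$. We prove that
\[
2d+r-2\ \le\ N(d,r)\ \le\ 2d+r(\lceil\log_2 r\rceil-2)+2,
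\]
and that the lower bound is the exact value for $r\le4$ (see Theorems
\ref{thm:upper} and \ref{thm:cycles} and Corollary \ref{cor:N}). The case $r=d$
is the sequentially Cohen-Macaulay case. It says that a complex of dimension
$d-1$, however large, is sequentially Cohen-Macaulay as soon as its induced
subcomplexes on at most $d\lceil\log_2d\rceil+2$ vertices are. We do not
determine $N(d,r)$ for $r\ge5$, and we make no claim about shellability.

The proof converts homology of a complex into syzygies of facet ideals. These
are bounded by a recursion based on the subadditivity of shifts, due to
Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. The lower
bound comes from the pure skeletons of independence complexes of cycles, and
extends the analysis of cycles in \cite{HTYZ}.

In dual form, the theorem of Francisco and Van Tuyl says that the cover ideal
$J(G)$ of a chordal graph is componentwise linear. Herzog, Hibi and Ohsugi
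\cite{HHO} conjectured that all powers of $J(G)$ are componentwise linear. This
has been proved for Cohen-Macaulay chordal graphs \cite{HHO}, for generalized
star graphs \cite{Mo} and for trees \cite{KK}, among other classes; the survey
\cite{HVT} is devoted to the conjecture. We show that any obstruction can be
planted in the powers of the cover ideal of a chordal graph (see Theorem
\ref{thm:universal}). Hence the conjecture is false, already for the square and
for first syzygies (see Corollary \ref{cor:HHO}). We then prove it, with linear
quotients, under a hypothesis satisfied by strongly chordal, split and
Cohen-Macaulay chordal graphs (see Theorem \ref{thm:positive} and Corollary
\ref{cor:positive}).

Two questions are raised at the end of the paper.

\section{Induced subcomplexes and syzygies of facet ideals}

In this section we bound the degrees of the syzygies of a facet ideal when the
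complexes generated by its restrictions satisfy Serre's condition.

Recall that a pure complex $\Gamma$ whose facets have $d$ elements is $S_r$ if
and only if
\begin{equation}\label{eq:Sr}
\wH_i(\lk_\Gamma\sigma;k)=0\quad\text{for all $\sigma\in\Gamma$ and $i\le r-2$
with $|\sigma|\le d-i-2$,}
\end{equation}
and that this property passes to links \cite[Section 2]{HTYZ}. For $r\ge d$ it
is the Cohen-Macaulay property. The void complex, which has no faces, has zero
homology and is regarded as $S_r$.

Let $\F$ be a family of $d$-element subsets of a finite \emph{ground set} $V$.
For $W\subseteq V$, let $\F|_W$ consist of the members of $\F$ contained in $W$,
with ground set $W$, and let $\Gamma_\F(W)$ be the complex that they generate.
For $\sigma\subseteq V$ put
\[
\F/\sigma=\{A\setminus\sigma:\ \sigma\subseteq A\in\F\},
\]
with ground set $V\setminus\sigma$. Then
\begin{equation}\label{eq:link}
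\Gamma_{\F/\sigma}(W)=\lk_{\Gamma_\F(W\cup\sigma)}\sigma
\qquad(W\subseteq V\setminus\sigma),
\end{equation}
where the link of a nonface is void.

Let $R=k[x_v:v\in V]$ and $x_A=\prod_{v\in A}x_v$. We identify subsets of $V$
with squarefree multidegrees. The facet ideal of $\F$ is $I(\F)=(x_A:A\in\F)$,
and for $p\ge1$ we write
\[
\beta_p(\F)=\dim_k\Tor_{p-1}^R(I(\F),k)_V.
\]
Thus $\beta_p(\F)$ counts only syzygies whose degree is the whole ground set.
The Taylor resolution shows that $\Tor_{p-1}^R(I(\F),k)_W$ has dimension
$\beta_p(\F|_W)$. It also shows that all $\beta_p(\F)$ vanish if some element of
$V$ lies in no member of $\F$.

The first lemma compares these numbers with the homology of the complexes
$\Gamma_\F(W)$.

\begin{lem}\label{lem:spectral}
Let $\F$ be as above.
\begin{itemize}
\item[(a)] Suppose that $\beta_p(\F)\ne0$ and that $\wH_i(\Gamma_\F(W);k)=0$ for
all $W\subseteq V$ and $i\le p-2$. Then $\beta_{p+1-|\sigma|}(\F/\sigma)\ne0$
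for some $\sigma$ with $1\le|\sigma|\le p$.
\item[(b)] Let $j\ge0$. Suppose that $\wH_j(\Gamma_\F(V);k)\ne0$ and that
$\wH_i(\Gamma_\F(W);k)=0$ for all $W\subsetneq V$ and $i\le j$. Then
$\beta_{j+2-|\sigma|}(\F/\sigma)\ne0$ for some $\sigma$ with
$0\le|\sigma|\le j+1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $I_\sigma=(x_A:\sigma\subseteq A\in\F)$ and
$\C_s=\bigoplus_{|\sigma|=s}I_\sigma$. The inclusions
$I_\sigma\subseteq I_{\sigma\setminus\{v\}}$, with the simplicial signs, make
$\C$ a complex of multigraded modules with $\C_0=I(\F)$. In a multidegree with
support $W$, the ideal $I_\sigma$ is nonzero exactly when
$\sigma\in\Gamma_\F(W)$. So in this degree $\C$ is the augmented chain complex
of $\Gamma_\F(W)$, and $H_s(\C)$ is $\wH_{s-1}(\Gamma_\F(W);k)$.

Tensor $\C$ with the Koszul resolution of $k$, and let $D$ be the component of
degree $V$ of the total complex. There are two spectral sequences converging to
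$H_{s+q}(D)$, with
\[
E^1_{s,q}=\Tor_q^R(\C_s,k)_V,\qquad {}'E^2_{q,s}=\Tor_q^R(H_s(\C),k)_V.
\]
Since $I_\sigma=x_\sigma I(\F/\sigma)R$, we have
$\dim_kE^1_{s,q}=\sum_{|\sigma|=s}\beta_{q+1}(\F/\sigma)$.

(a) Here $H_s(\C)=0$ for $s\le p-1$, so the second spectral sequence gives
$H_{p-1}(D)=0$. The term $E^1_{0,p-1}$ is nonzero and no nonzero differential
leaves it. It must therefore receive one. Hence $E^1_{s,p-s}\ne0$ for some $s$
with $1\le s\le p$.

(b) For $s\le j+1$ the module $H_s(\C)$ vanishes in every degree
$W\subsetneq V$. Its Koszul complex in degree $V$ therefore consists of the
single term $H_s(\C)_V$. Thus ${}'E^2_{q,s}=0$ for $q>0$ and $s\le j+1$, and
the term ${}'E^2_{0,j+1}=\wH_j(\Gamma_\F(V);k)$ survives. So $H_{j+1}(D)\ne0$,
and $E^1_{s,j+1-s}\ne0$ for some $s$.
\end{proof}

The next lemma is the multigraded form of the subadditivity theorem for monomial
ideals \cite{ABHMW}; for $b=1$ the bound on shifts goes back to Herzog and
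Srinivasan \cite{HS}. We include a short proof of the form that we need.

\begin{lem}\label{lem:subadditive}
Let $a,b\ge1$ and suppose that $\beta_{a+b}(\F)\ne0$. Then $V=W_1\cup W_2$ for
some sets with $\beta_a(\F|_{W_1})\ne0$ and $\beta_b(\F|_{W_2})\ne0$.
\end{lem}

\begin{proof}
The ideal $I=I(\F)$ is proper. Choose a homogeneous basis of the minimal free
resolution of $R/I$, and denote the basis element of homological degree zero by
$1$. All basis elements have squarefree multidegrees. Let $U$ be the component
of the resolution of degree $V$, a complex of vector spaces with the same basis.
Let $U(W)$ be the subcomplex spanned by the basis elements whose multidegree is
contained in $W$. It is isomorphic to the component of degree $W$, so its
homology is $(R/I)_W$. This homology is either zero or spanned by the class
of $1$.

In $T=U\otimes_kU$, assign to $u\otimes u'$ the union of the multidegrees of $u$
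and $u'$. The corresponding subcomplex $T(W)$ is $U(W)\otimes U(W)$. By the
K\"unneth formula, both maps $u\mapsto u\otimes1$ and $u\mapsto1\otimes u$ are
quasi-isomorphisms $U(W)\to T(W)$ for every $W$. Let $\bar U(W)$ and $\bar T(W)$
be the quotients of $U(W)$ and $T(W)$ by the span of the basis elements whose
multidegree is properly contained in $W$. Filter $U(W)$ and $T(W)$ by the
cardinality of the multidegree. The successive quotients are direct sums of the
complexes $\bar U(W')$ and $\bar T(W')$ with $W'\subseteq W$. Induction on $|W|$
and the five lemma show that both maps are quasi-isomorphisms
$\bar U(W)\to\bar T(W)$.

By minimality $\bar U(V)$ has zero differential, and by hypothesis it contains
an element $z\ne0$ of homological degree $a+b$. Hence $z\otimes1$ is a cycle of
$\bar T(V)$ which is not a boundary, and
\[
z\otimes1-1\otimes z'=\partial w
\]
for some $z'\in\bar U(V)$ and $w\in\bar T(V)$. Let $w'$ be the sum of the
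components of $w$ of bidegree $(s,t)$ with $s>a$. Then $\partial w'$ agrees with
$\partial w$ in the bidegrees with $s>a$, and it vanishes in those with $s<a$.
Thus $\partial w'-z\otimes1$ lies in bidegree $(a,b)$, and it is nonzero because
$z\otimes 1$ is not a boundary. So there are basis elements of homological
degrees $a$ and $b$ whose multidegrees have union $V$.
\end{proof}

Define $e(1)=f(1)=0$ and, for $p\ge2$,
\[
f(p)=e(\lfloor p/2\rfloor)+e(\lceil p/2\rceil),\qquad e(p)=p-1+f(p).
\]
Both functions are nondecreasing, and $f(2)=0$, $f(3)=1$, $f(4)=2$. Induction
gives $e(p)\le p\lceil\log_2p\rceil-p+1$, and therefore
\begin{equation}\label{eq:f}
f(p)\le p(\lceil\log_2p\rceil-2)+2.
\end{equation}

\begin{prop}\label{prop:degrees}
Let $\F$ be a family of $d$-element subsets of $V$ such that $\Gamma_\F(W)$ is
$S_r$ for all $W\subsetneq V$. Suppose that $\beta_p(\F)\ne0$, where
$1\le p\le r$. Then
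\begin{itemize}
\item[(i)] $|V|\le 2d+f(p)$;
\item[(ii)] if $\Gamma_\F(V)$ is $S_r$ as well, then $|V|\le d+e(p)$.
\end{itemize}
\end{prop}

\begin{proof}
We prove both statements by induction on $p+d$. If $p=1$, then $V\in\F$ and
$|V|=d$. Let $p\ge2$.

(i) Apply Lemma \ref{lem:subadditive} with $a=\lfloor p/2\rfloor$ and
$b=\lceil p/2\rceil$. If $W_1$ or $W_2$ equals $V$, then (i) for $a$ or $b$
gives the bound, since $f$ is nondecreasing. Otherwise (ii) applies to
$\F|_{W_1}$ and $\F|_{W_2}$, and
\[
|V|\le|W_1|+|W_2|\le 2d+e(a)+e(b)=2d+f(p).
\]

(ii) If $d\le p-1$, then (i) gives $|V|\le d+(p-1)+f(p)=d+e(p)$. Assume that
$d\ge p$. By \eqref{eq:Sr}, $\wH_i(\Gamma_\F(W);k)=0$ for all $W$ and all
$i\le p-2$. Lemma \ref{lem:spectral}(a) provides $\sigma\ne\emptyset$ and
$p'\le p$ with $\beta_{p'}(\F/\sigma)\ne0$. By \eqref{eq:link}, all the
complexes $\Gamma_{\F/\sigma}(W)$ are $S_r$. The induction hypothesis now gives
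\[
|V|-|\sigma|\le d-|\sigma|+e(p')\le d-|\sigma|+e(p).\qedhere
\]
\end{proof}

\section{Obstructions to the sequentially $S_r$ property}

In this section we bound the size of an obstruction from above, and then
construct large obstructions from cycles.

Write $\Delta_W$ for the subcomplex of $\Delta$ induced on $W$, and
$\Delta^{[i]}$ for the complex generated by the $i$-dimensional faces of
$\Delta$. We use the following criterion \cite[Theorem 2.6]{HTYZ}, which extends
a theorem of Duval \cite{Du}: \emph{$\Delta$ is sequentially $S_r$ if and only
if every $\Delta^{[i]}$ is $S_r$.} In particular, a complex of dimension at most
$d-1$ is sequentially $S_d$ if and only if it is sequentially Cohen-Macaulay.

\begin{thm}\label{thm:upper}
Let $2\le r\le d$. An obstruction to the sequentially $S_r$ property of
dimension at most $d-1$ has at most $2d+f(r)$ vertices.
\end{thm}

\begin{proof}
Let $\Delta$ be such an obstruction, with vertex set $V$. Some pure skeleton
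$\Delta^{[d'-1]}$ with $d'\le d$ is not $S_r$. Let $\F$ be the family of faces of
$\Delta$ with $d'$ elements. For $W\subsetneq V$, the complex
$\Gamma_\F(W)=(\Delta_W)^{[d'-1]}$ is $S_r$.

By \eqref{eq:Sr} and \eqref{eq:link}, there are a face $\tau$ and an integer
$j\le r-2$ such that $|\tau|\le d'-j-2$ and
\[
\wH_j(\Gamma_{\F/\tau}(V\setminus\tau);k)\ne0.
\]
We have $j\ge0$ because $\Delta^{[d'-1]}$ is pure. The same two formulas give
$\wH_i(\Gamma_{\F/\tau}(W);k)=0$ for $W\subsetneq V\setminus\tau$ and $i\le j$.
So Lemma \ref{lem:spectral}(b) applies to $\F/\tau$. It yields a set
$\rho\supseteq\tau$ and an integer $p$ with $1\le p\le j+2\le r$ such that
$\beta_p(\F/\rho)\ne0$.

By \eqref{eq:link}, $\Gamma_{\F/\rho}(W)$ is $S_r$ for every
$W\subsetneq V\setminus\rho$. Proposition \ref{prop:degrees}(i) gives
\[
|V|-|\rho|\le2(d'-|\rho|)+f(p),
\]
and hence $|V|\le2d+f(r)$.
\end{proof}

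\begin{cor}\label{cor:local}
Let $d\ge2$. Up to isomorphism, there are finitely many obstructions to the
sequentially Cohen-Macaulay property of dimension $d-1$. A complex of dimension
at most $d-1$ is sequentially Cohen-Macaulay, together with all its induced
subcomplexes, if and only if its induced subcomplexes on at most
$d\lceil\log_2d\rceil+2$ vertices are sequentially Cohen-Macaulay.
\end{cor}

\begin{proof}
Take $r=d$ in Theorem \ref{thm:upper} and use \eqref{eq:f}. A minimal induced
subcomplex which is not sequentially Cohen-Macaulay is an obstruction.
\end{proof}

In particular, for fixed $d$ and $k$, one can decide in polynomial time whether
all induced subcomplexes of a complex are sequentially Cohen-Macaulay.

For a graph $G$, let $\Delta_G$ be its complex of independent sets. The proofs
of \cite[Theorem 4.1 and Proposition 4.2]{HTYZ} use the failure of $S_2$ for the
top pure skeleton of an even cycle, and of $S_3$ for that of a long odd cycle.
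These are the cases $j=0$ and $j=1$ of the next result. The facets that occur
are the stable sets studied by Schrijver \cite{Sc}.

\begin{thm}\label{thm:cycles}
Let $0\le j\le d-2$ and $n=2d+j$. Then $\Gamma=(\Delta_{C_n})^{[d-1]}$ is
$S_{j+1}$ but not $S_{j+2}$. The union $\Delta$ of $\Gamma$ with the complete
$(d-2)$-dimensional complex on the same vertices is sequentially $S_{j+1}$, and
it is an obstruction to the sequentially $S_r$ property for every $r\ge j+2$.
\end{thm}

\begin{proof}
Let $V$ be the vertex set of $C_n$ and $\F$ the family of its independent sets
with $d$ elements. The complexes $\Gamma_\F(W)$ with $W\ne V$, and the links of
the nonempty faces of $\Gamma$, are pure skeletons of independence complexes of
forests. They are Cohen-Macaulay by \cite{FVT} and \cite{Du}.

We compute the numbers in Lemma \ref{lem:spectral}. If $\sigma$ is a nonempty
face, then a neighbor of $\sigma$ in $C_n$ lies in $V\setminus\sigma$ and in no
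member of $\F/\sigma$. If $\sigma$ is not a face, then $\F/\sigma$ is empty.
Thus
\begin{equation}\label{eq:van}
\beta_p(\F/\sigma)=0\quad\text{for all $p$ and all $\sigma\ne\emptyset$.}
\end{equation}

The ideal $I(\F)$ is the Stanley-Reisner ideal of the complex $\Sigma$ of all
sets containing no independent set of size $d$. We claim that the facets of
$\Sigma$ are the unions of $d-1$ disjoint edges of $C_n$. Such unions belong to
$\Sigma$. Conversely, a set $W\in\Sigma$ is a proper subset of $V$, so it splits
into maximal arcs, say with $\ell_1,\ell_2,\ldots$ vertices. Its independence
number is $\sum\lceil\ell_i/2\rceil\le d-1$. Extending each odd arc by one
vertex clockwise, we cover $W$ by that many disjoint edges. As long as there are
fewer than $d-1$ edges, choose two uncovered vertices with only covered vertices
between them, and pair up the resulting arc anew. This adds one edge and proves
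the claim.

By Gale's evenness condition \cite[Theorem 0.7]{Zi}, $\Sigma$ is the boundary of
the cyclic polytope of dimension $2d-2$ with $n$ vertices. Hochster's formula
gives $\beta_p(\F)=\dim_k\wH_{n-p-1}(\Sigma;k)$, which is nonzero exactly for
$p=j+2$.

If $\wH_i(\Gamma;k)\ne0$ for some $0\le i<j$, then Lemma \ref{lem:spectral}(b)
and \eqref{eq:van} give $\beta_{i+2}(\F)\ne0$, a contradiction. So $\Gamma$ is
$S_{j+1}$. If $\wH_j(\Gamma;k)$ vanished too, then Lemma \ref{lem:spectral}(a)
with $p=j+2$ would contradict \eqref{eq:van}. So $\Gamma$ is not $S_{j+2}$.

Finally, $(\Delta_W)^{[d-1]}=\Gamma_\F(W)$, and the lower pure skeletons of
$\Delta_W$ are skeletons of a simplex. The assertions about $\Delta$ follow.
\end{proof}

\begin{cor}\label{cor:N}
For $2\le r\le d$ we have $2d+r-2\le N(d,r)\le2d+f(r)$. In particular,
$N(d,r)=2d+r-2$ for $r=2,3,4$, and
$3d-2\le N(d,d)\le d\lceil\log_2d\rceil+2$.
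\end{cor}

\begin{proof}
Combine Theorem \ref{thm:upper} with Theorem \ref{thm:cycles} for $j=r-2$, and
use \eqref{eq:f} and the values of $f(2)$, $f(3)$ and $f(4)$.
\end{proof}

For graphs, the requirement that all induced subcomplexes be sequentially $S_r$
is the same for every $r\ge3$. Theorem \ref{thm:cycles} shows that for general
complexes these requirements are all different.

\section{Powers of cover ideals of chordal graphs}

In this section we first realize arbitrary complexes inside the powers of cover
ideals of chordal graphs. We then give a condition under which all these powers
have linear quotients.

The cover ideal $J(G)$ of a graph $G$ on $V$ is generated by the monomials
$x_{V\setminus F}$ with $F\in\Delta_G$. An ideal generated in one degree $D$ is
\emph{linear in the first $r$ steps} if its $i$th syzygies are generated in
degree $D+i$ for all $i<r$. A graded ideal $I$ is \emph{componentwise linear in
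the first $r$ steps} if this holds for every ideal $I_{\langle D\rangle}$
generated by a graded component of $I$. Yanagawa \cite[Corollary 3.7]{Ya} proved
that a pure complex on a set $C$ is $S_r$ if and only if its dual ideal,
generated by the $x_{C\setminus F}$ with $F$ a facet, is linear in the first $r$
steps.

For $b\in\NN^V$ and $K\subseteq V$ write $b(K)=\sum_{v\in K}b_v$. Let
$\varepsilon_v$ denote a unit vector and $\one$ the all-ones vector. Put
\[
B(G,m)=\{b\in\NN^V:\ b(K)\le m\text{ for every maximal clique $K$ of $G$}\}.
\]
The following description of the powers is a standard consequence of perfection.

\begin{lem}\label{lem:powers}
If $G$ is chordal, then $J(G)^m=(x^{m\one-b}:b\in B(G,m))$.
\end{lem}

\begin{proof}
The ideal $J(G)^m$ is generated by the $x^{m\one-b}$ for which $b$ is a sum of
$m$ indicator vectors of independent sets. Such a vector lies in $B(G,m)$.
Conversely, given $b\in B(G,m)$, replace each vertex $v$ by a clique with $b_v$
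vertices. The new graph is chordal with clique number at most $m$, so it is
$m$-colorable. Its color classes express $b$ as a sum of the required kind.
\end{proof}

\begin{defn}\label{def:G}
Let $\Delta$ be a simplicial complex with vertex set $C$. Let $\mathcal N$
consist of the minimal nonfaces of $\Delta$, together with the sets $\{v\}$ for
those vertices $v$ which lie in no nonface of size two. The graph $G(\Delta)$ is
obtained from the complete graph on $C$ by adding, for each $N\in\mathcal N$, a
vertex $u_N$ joined to all vertices of $N$, and a vertex $w_N$ joined only to
$u_N$.
\end{defn}

The graph $G(\Delta)$ is chordal, since the vertices $w_N$, then the $u_N$, and
then $C$ form a perfect elimination order.

\begin{thm}\label{thm:universal}
Let $1\le d\le\dim\Delta+1$ and $m\ge d$. If $J(G(\Delta))^m$ is componentwise
linear in the first $r$ steps, then $\Delta^{[d-1]}$ is $S_r$. In particular, if
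this holds for some $m>\dim\Delta$, then $\Delta$ is sequentially $S_r$.
\end{thm}

\begin{proof}
Write $G=G(\Delta)$ and let $V$ be its vertex set. The set $B(G,m)$ is defined by
\[
b(C)\le m,\qquad b(N)+b_{u_N}\le m,\qquad b_{u_N}+b_{w_N}\le m
\qquad(N\in\mathcal N).
\]
So $b(V)\le s:=m(1+|\mathcal N|)$ for every $b\in B(G,m)$.

Put $c_N=1$ if $|N|=1$, and $c_N=\min(|N|-1,d)$ otherwise. A vector
$b'\in\NN^C$ satisfies
\begin{equation}\label{eq:faces}
b'(C)=d\quad\text{and}\quad b'(N)\le c_N\text{ for all }N\in\mathcal N
\end{equation}
if and only if it is the indicator vector of a face of $\Delta$ with $d$
elements. Indeed, the sets $N$ with $|N|\le2$ force all entries to be at most
$1$, and the inequalities then exclude precisely the nonfaces.

Fix $v_0\in C$. Define $a\in\NN^V$ to be $(m-d)\varepsilon_{v_0}$ on $C$, and set
\[
a_{w_N}=c_N+a(N),\qquad a_{u_N}=m-c_N-a(N).
\]
These entries are nonnegative because $c_N\le d$ and $a(N)\le m-d$. If
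$b\in B(G,m)$ and $b\ge a$, then $b$ agrees with $a$ on every $u_N$ and $w_N$,
since $a_{u_N}+a_{w_N}=m$. It follows that the vectors $b\in B(G,m)$ with
$b\ge a$ and $b(V)=s$ are exactly the vectors $a+b'$ with $b'$ as in
\eqref{eq:faces}. Such vectors exist.

By Lemma \ref{lem:powers}, the least degree of an element of $J(G)^m$ is thus
$D=m|V|-s$, and $L=(J(G)^m)_{\langle D\rangle}$ is generated by the
$x^{m\one-b}$ with $b\in B(G,m)$ and $b(V)=s$. Put $\mu=x^{m\one-a}$, a multiple
of $x_C$. The generators of $L$ which divide $\mu$ are
\[
\mu/x_F=(\mu/x_C)\,x_{C\setminus F},\qquad F\in\Delta,\ |F|=d.
\]
They generate an ideal $L'$ which is a monomial times the dual ideal of
$\Delta^{[d-1]}$. The Taylor resolution shows that $L$ and $L'$ have the same
Betti numbers in the multidegrees dividing $\mu$, and that $L'$ has no others.
Hence if $L$ is linear in the first $r$ steps, then so is $L'$, and
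$\Delta^{[d-1]}$ is $S_r$ by Yanagawa's theorem. The last assertion follows from
the pure skeleton criterion.
\end{proof}

\begin{cor}\label{cor:HHO}
There is a chordal graph $G$ on $12$ vertices such that, over every field and
for every $m\ge2$, the ideal $J(G)^m$ is not componentwise linear, even in the
first two steps. Thus the conjecture of Herzog, Hibi and Ohsugi is false.
\end{cor}

\begin{proof}
Let $\Delta$ have the facets $\{1,2\}$ and $\{3,4\}$. It is disconnected, and so
it is not $S_2$. The set $\mathcal N$ consists of $\{1,3\}$, $\{1,4\}$,
$\{2,3\}$ and $\{2,4\}$, so $G(\Delta)$ has $12$ vertices. Apply Theorem
\ref{thm:universal} with $d=r=2$.
\end{proof}

The counterexample depends on a cycle among the cliques of $G$, and we now show
that the conjecture holds when suitable cycles are excluded. A \emph{special
cycle} of a family $\K$ of sets consists of distinct elements $v_1,\ldots,v_s$,
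with $s\ge3$, and members $K_1,\ldots,K_s$ of $\K$ such that
\[
K_i\cap\{v_1,\ldots,v_s\}=\{v_i,v_{i+1}\}\qquad(\text{indices modulo }s).
\]
Brouwer and Kolen \cite{BK} proved that if a family of subsets of a nonempty
finite set has no special cycle, then there is an element $y$ such that the
members containing $y$ form a chain under inclusion.

Let $\K$ be a finite indexed family of subsets covering a finite set $Y$, and
let $c_K\in\NN$ for $K\in\K$. We call
\[
B=\{b\in\NN^Y:\ b(K)\le c_K\text{ for all }K\in\K\}
\]
a \emph{packing set} for $\K$. An ordering of the maximal elements of $B$ is
\emph{admissible} if, whenever $a$ precedes $b$, there are $u\in Y$ and a
maximal element $a'$ preceding $b$ such that
\begin{equation}\label{eq:adm}
b_u>a_u\quad\text{and}\quad a'\ge b-\varepsilon_u.
\end{equation}
For $y\in Y$ and $t\in\NN$, let $B_t$ be the set of
$b'\in\NN^{Y\setminus\{y\}}$ with $(b',t)\in B$, where $t$ is the coordinate of
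$y$. If $B_t$ is nonempty, it is a packing set for the family
$(K\setminus\{y\})_{K\in\K}$.

The two cases of the next lemma are weighted analogues of Woodroofe's arguments
with dominated vertices of graphs \cite{Wo09} and simplicial vertices of
clutters \cite{Wo11}.

\begin{lem}\label{lem:order}
Suppose that every nonempty $B_t$ has an admissible ordering. Then $B$ has one,
provided that one of the following holds.
\begin{itemize}
\item[(i)] There is $v\ne y$ such that every member of $\K$ containing $v$
contains $y$.
\item[(ii)] The members of $\K$ containing $y$ form a chain.
\end{itemize}
\end{lem}

\begin{proof}
If $(b',t)$ is maximal in $B$, then $b'$ is maximal in $B_t$. Conversely, let
$b'$ be maximal in $B_t$, and let $h(b')\ge t$ be the largest integer with
$(b',h(b'))\in B$. Then $(b',h(b'))$ is maximal in $B$. In case (i) we have
$h(b')=t$, since $(b',t+1)\in B$ would imply $b'+\varepsilon_v\in B_t$.

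Order the maximal elements of $B$ by their $y$-coordinate $t$, increasingly in
case (i) and decreasingly in case (ii). Break ties by the admissible ordering of
$B_t$. Let $a$ precede $b$.

Suppose first that $a_y=b_y=t$, and write $b=(b',t)$. The ordering of $B_t$
provides an element $u$ with $b_u>a_u$ and an earlier maximal element
$a''\ge b'-\varepsilon_u$ of $B_t$. In both cases $a'=(a'',h(a''))$ precedes
$b$, and \eqref{eq:adm} holds.

Next suppose that we are in case (i) and $a_y<b_y$. Then
$b-\varepsilon_y+\varepsilon_v\in B$. Let $a'$ be a maximal element above it. We
have $a'_y<b_y$, for otherwise $a'\ge b+\varepsilon_v$, against the maximality
of $b$. So $a'$ precedes $b$, and \eqref{eq:adm} holds with $u=y$.

Finally suppose that we are in case (ii) and $a_y>b_y$. As $b$ is maximal, some
$K$ containing $y$ satisfies $b(K)=c_K$. Choose the smallest such $K$. Since
$a(K)\le b(K)$ and $a_y>b_y$, there is $u\in K$ with $b_u>a_u$. Every member of
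$\K$ which contains $y$ and is tight at $b$ contains $u$. Hence
$b-\varepsilon_u+\varepsilon_y\in B$. A maximal element $a'$ above this vector
has $a'_y>b_y$, so it precedes $b$ and satisfies \eqref{eq:adm}.
\end{proof}

As usual, $N_G[v]$ denotes the closed neighborhood of a vertex $v$.

\begin{thm}\label{thm:positive}
Let $G$ be a chordal graph. Suppose that there is a set $X$ of vertices such that
\begin{itemize}
\item[(i)] for every vertex $y\notin X$ there is $v\in X$ with
$N_G[v]\subseteq N_G[y]$;
\item[(ii)] the family of maximal cliques of $G$ has no special cycle whose
elements all lie in $X$.
\end{itemize}
Then every power of $J(G)$ has linear quotients and is componentwise linear.
\end{thm}

\begin{proof}
For a set $Y$ of vertices, let $\K_Y$ be the family of intersections of $Y$ with
the maximal cliques of $G$. We show by induction on $|Y|$ that every packing set
for $\K_Y$ has an admissible ordering, whenever $Y\subseteq X$ or
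$Y\supseteq X$. This is clear for $Y=\emptyset$.

If $\emptyset\ne Y\subseteq X$, then $\K_Y$ has no special cycle. The theorem of
Brouwer and Kolen gives an element $y$ to which Lemma \ref{lem:order}(ii)
applies. If $Y\supsetneq X$, choose $y\in Y\setminus X$ and $v\in X$ with
$N_G[v]\subseteq N_G[y]$. Every maximal clique containing $v$ contains $y$, so
Lemma \ref{lem:order}(i) applies. This completes the induction.

In particular $B(G,m)$ has an admissible ordering. By Lemma \ref{lem:powers},
its maximal elements $b$ correspond to the minimal generators $x^{m\one-b}$ of
$J(G)^m$. The colon ideal $(x^{m\one-a}):x^{m\one-b}$ is generated by
$x^{(b-a)^+}$, where $(\,\cdot\,)^+$ is the positive part. Since $a'$ and $b$ are
distinct maximal elements, \eqref{eq:adm} says that $x^{(b-a')^+}=x_u$ and that
$x_u$ divides $x^{(b-a)^+}$. Thus $J(G)^m$ has linear quotients. Ideals with
linear quotients are componentwise linear \cite{SZ}.
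\end{proof}

\begin{cor}\label{cor:positive}
All powers of $J(G)$ have linear quotients in each of the following cases.
\begin{itemize}
\item[(i)] $G$ is strongly chordal; for instance, $G$ is a forest, a block graph
or an interval graph.
\item[(ii)] $G$ is chordal and each vertex is simplicial or adjacent to a
simplicial vertex; for instance, $G$ is a split graph or a Cohen-Macaulay
chordal graph.
\end{itemize}
\end{cor}

\begin{proof}
(i) By a theorem of Farber \cite{Fa}, the maximal cliques of a strongly chordal
graph have no special cycle. Take $X$ to be the whole vertex set.

(ii) Take $X$ to be the set of simplicial vertices. Each of them lies in only
one maximal clique, and hence on no special cycle. Moreover,
$N_G[v]\subseteq N_G[y]$ whenever $y$ is adjacent to a simplicial vertex $v$.
Cohen-Macaulay chordal graphs satisfy the hypothesis by \cite{HHZ}.
\end{proof}

We close with two questions. The first concerns the gap left in Corollary
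\ref{cor:N}. The smallest undecided value is $N(5,5)$, which is $13$ or $14$.

\begin{ques}
Is $N(d,r)=2d+r-2$ for all $2\le r\le d$? In particular, does every
$(d-1)$-dimensional obstruction to the sequentially Cohen-Macaulay property have
at most $3d-2$ vertices?
\end{ques}

The graph of Corollary \ref{cor:HHO} has the special cycle $1,3,2,4$, of length
four. Our arguments do not decide whether shorter cycles can cause a failure.

\begin{ques}
Does Theorem \ref{thm:positive} remain true if only special cycles of length at
least four are excluded?
\end{ques}

\end{document}
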